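\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgm}{\mathsf{Dgm}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\med}{median}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{Adversarially Robust Topological Inference in High Dimensions}
\author{Claude}
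\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistent homology is sensitive to outliers, and it breaks down under high-dimensional measurement noise. We determine what can be inferred when both are present. Suppose that $n$ points are drawn from an $(a,b)$-standard measure, that each is perturbed by sub-Gaussian noise of unknown law, scale $\sigma$ and effective dimension $D$, and that an adversary then replaces $m$ of them. We show that the minimax risk for the persistence diagram of the support is, up to dimension-free constants,
\[
\Big(\frac{m+\log n}{n}\Big)^{1/b}+\sigma\sqrt{\log\frac1\sigma}+\Big(\frac{\sigma^4D}{n}\log\frac{n}{\sigma^4D}\Big)^{1/(b+4)} .
\]
One estimator attains this rate without knowing $m$, $\sigma$ or $D$. In particular, the diagram can be recovered in regimes where the noise is far longer than the diameter of the support, and where the support itself cannot be estimated. For Ahlfors regular measures and Gaussian-like noise, we give a polynomial-time estimator that is optimal up to logarithmic factors. Without regularity, no such estimator exists if the planted clique conjecture holds.
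\end{abstract}

\section{Introduction}

The persistence diagram $\dgm(\X)$ of a compact set $\X\subset\R^d$ records how the homology of its offsets changes with the radius. The usual way to estimate it is to approximate $\X$ in the Hausdorff distance and appeal to stability. For $n$ noiseless samples from an $(a,b)$-standard measure on $\X$, this gives the rate $(\log n/n)^{1/b}$, which does not involve $d$ \citep{cglm}.

Real data depart from this model in two ways. First, some observations may have nothing to do with $\X$. \citet{vsfk} studied $m$ adversarial outliers. They proved a lower bound of order $(m/n)^{1/b}$ and matched it, up to a logarithm, with a median-of-means distance function. Their inliers lie exactly on $\X$.

Second, every observation is measured with error, and here the ambient dimension matters. An error of size $\sigma$ in each coordinate moves a point by about $\sigma\sqrt d$. Stability says nothing once this exceeds the diameter of $\X$, and the sample diagram does then become unreliable \citep{dbk,hikl}. Methods that discount atypical points cannot help, since all points are equally far from $\X$. The two difficulties also interact: an adversary who sees the noise can correlate the outliers with it.

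It is therefore natural to ask whether this curse of dimensionality belongs to the problem or only to the existing estimators. In this paper we find the statistical limits of topological inference under noise and adversarial contamination together, and we study when they can be reached efficiently.

\subsection{Contributions}

Our estimators never locate $\X$ in $\R^d$. They find groups of observations whose signals are close together, estimate the distances between the groups, and build a filtration from these distances. The main results are as follows.

\begin{enumerate}[label=\textup{(\Roman*)}]
\item We determine the minimax risk, including its logarithmic factors, for all $n$, $m$, $\sigma$ and $d$ (Theorem~\ref{thm:minimax}). Consistent estimation is possible exactly when $m/n$, $\sigma$ and $\sigma^4d/n$ tend to zero.
\item We show that topology is strictly easier to estimate than the support, which requires $\sigma^2d/n\to0$ (Proposition~\ref{prop:haus}).
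\item We construct an optimal estimator that allows anisotropic and signal-dependent noise. It recovers $\X$ in the Gromov--Hausdorff sense (Theorem~\ref{thm:landmark}).
\item For Ahlfors regular measures, which include measures on closed manifolds with densities bounded above and below, we give a nearly optimal polynomial-time estimator (Theorem~\ref{thm:spectral} and Proposition~\ref{prop:regular}). For general standard measures we prove a computational barrier (Theorem~\ref{thm:hard}).
\item Both estimators can be tuned without knowledge of the noise or of the number of outliers (Theorem~\ref{thm:lepski}).
\end{enumerate}

\subsection{Related Work}

Robust filtrations have been built from the distance-to-measure \citep{ccm,bcos}, from medians of means \citep{vsfk} and from Huberized distances \citep{md}. They work with distances to the observed points.

For Gaussian noise, the geometric homology estimators of \citet{nsw} and \citet{brssw} need $\sigma\sqrt d$ to be small compared with the reach. \citet{filn} fit a smooth manifold in the Hausdorff distance under a bound on $\sigma$ that is free of $d$, without outliers; any such method is subject to Proposition~\ref{prop:haus}. In fixed dimension, deconvolution gives logarithmic rates at a fixed noise level, under knowledge of the noise or structural assumptions \citep{gpvw,cgl}. \citet{hikl} prove that sample diagrams are inconsistent as $d\to\infty$ and mitigate this by normalized PCA, \citet{dbk} propose spectral distances, and \citet{swr} bound the error of the sample diagram by a quantity that includes the length of the noise. \citet{hjm} denoise distances by extracting local clusters, in the different model of noisy pairwise measurements, and suggest a statistical--computational gap there. We know of no earlier minimax rate for persistence diagrams that tracks both the noise level and the ambient dimension, even without outliers.

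Several of our tools come from other problems. The scale $\sigma^4d/n$ and the removal of the diagonal of a Gram matrix are familiar from the clustering of finite mixtures \citep{royer,ndaoud,egv}. Spectral filtering and its branching version are due to \citet{dkklms} and \citet{dks}, and \citet{chlln} study robust mean testing with fewer samples than dimensions. Our deletion step is in the spirit of resilience \citep{scv}. We also use Maurey's empirical method \citep{pisier}, the second-moment calculation for sparse PCA \citep{br}, and a planted clique reduction of the kind used by \citet{mw}.

\subsection{Organization}

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:minimax} states the minimax rate. Sections~\ref{sec:landmark} and~\ref{sec:spectral} present the two estimators, and Section~\ref{sec:lepski} their tuning. The proofs are in Appendix~\ref{sec:proofs}, and the concentration inequalities they use are in Appendix~\ref{sec:aux}.

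\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notations}

Let $B(x,r)$ be the closed Euclidean ball and $[n]=\{1,\dots,n\}$. For an index set $A$, $\bar X_A$ is the average of $(X_i)_{i\in A}$, and similarly for $\bar Y_A$ and $\bar\xi_A$. We write $\ell(x)=1\vee\log(1/x)$, with $0\cdot\infty=0$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $b$ unless stated otherwise.

A probability measure $P$ with compact support $\X\subset\R^d$ is \emph{$(a,b)$-standard} if $P(B(x,r))\ge1\wedge ar^b$ for all $x\in\X$ and $r>0$. Multiplying all lengths by $a^{1/b}$, we take $a=1$ throughout and call $P$ \emph{standard}. Then $\X$ has diameter at most $1$. An \emph{$r$-net} of $\X$ is a maximal subset whose points are more than $r$ apart. For $r\le2$ it has at most $(2/r)^b$ points.

\medskip\noindent\textbf{Sampling Setting ($\mathscr S$).}
Let $n\ge3$, $0\le m\le n$, $\sigma\ge0$ and $D\in[d]$. The pairs $(X_i,\xi_i)$, $i\in[n]$, are i.i.d., the law $P$ of $X_i$ is standard, and for some positive semidefinite matrix $\Sigma$,
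\begin{equation}\label{eq:noise}
\E\big[e^{\ip u{\xi_i}}\mid X_i\big]\le e^{u^\top\Sigma u/2}\quad(u\in\R^d),\qquad \|\Sigma\|_{\rm op}\le\sigma^2,\qquad\|\Sigma\|_F^2\le\sigma^4D .
\end{equation}
An adversary sees all the pairs and chooses $\cO\subset[n]$ with $|\cO|\le m$. We observe $Y_1,\dots,Y_n$, where $Y_i=X_i+\xi_i$ for the \emph{inliers} $i\notin\cO$, and $Y_i$ is chosen by the adversary for $i\in\cO$.
\medskip

The basic example is $\xi_i\sim N(0,\sigma^2I_d)$ with $D=d$. In general the law of $\xi_i$ is unknown and may depend on $X_i$, and its coordinates need not be independent.

\subsection{Persistent homology from dissimilarities}

A \emph{dissimilarity space} is a set $Z$ with a symmetric function $\rho:Z\times Z\to[0,\infty)$ that vanishes on the diagonal. For two such spaces, let
\[
\dis(Z,Z')=\inf_{\mathcal R}\ \sup_{(y,y'),(z,z')\in\mathcal R}|\rho(y,z)-\rho'(y',z')|,
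\]
where $\mathcal R$ ranges over correspondences between $Z$ and $Z'$. This is a pseudometric, and on metric spaces it is twice the Gromov--Hausdorff distance. For a finite set $\alpha\subset Z$, put
\[
\rad(\alpha)=\max_\pi\Big(\frac12\sum_{y,z\in\alpha}\pi_y\pi_z\,\rho(y,z)^2\Big)^{1/2},
\]
where $\pi$ ranges over probability vectors on $\alpha$. Let $\dgm(Z)$ be the persistence diagram of the simplicial filtration $V^t[Z]=\{\alpha:\rad(\alpha)<t\}$. We write $W_\infty$ for the bottleneck distance, maximized over homological degrees.

\begin{lemma}[Stability]\label{lem:stab}
For compact $\X\subset\R^d$, $\dgm(\X)$ is the usual diagram of the offsets of $\X$. For every finite dissimilarity space $Z$, $W_\infty(\dgm(Z),\dgm(\X))\le\dis(Z,\X)/\sqrt2$.
\end{lemma}

This is an additive counterpart of the multiplicative stability used by \citet{sheehy} for random projections. It reduces our task to estimating $\X$ in $\dis$.

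\section{Estimation thresholds under noise and adversarial contamination}\label{sec:minimax}

The minimax risk is
\[
\mathfrak R(n,m,\sigma,D)=\inf_{\widehat{\mathsf D}}\ \sup\ \E\,W_\infty\big(\widehat{\mathsf D},\dgm(\X)\big),
\]
where the supremum is over all laws and adversaries in $(\mathscr S)$. With $\kappa=\sigma^4D/n$, define
\begin{equation}\label{eq:rate}
\psi=\psi(n,m,\sigma,D)=1\wedge\bigg\{\Big(\frac{m+\log n}n\Big)^{1/b}+\sigma\sqrt{\ell(\sigma)}+\big(\kappa\,\ell(\kappa)\big)^{1/(b+4)}\bigg\}.
\end{equation}

\begin{theorem}[Minimax rate]\label{thm:minimax}
For every $b>0$ there are $c,C>0$ such that, for all $n,m,\sigma,D$ and $d$,
\[
c\,\psi\le\mathfrak R(n,m,\sigma,D)\le C\,\psi .
\]
If $\psi\ge C\sigma\sqrt{\ell(\sigma)}$, the lower bound holds even when the noise is known to be $N(0,\sigma^2I_D)$ in the first $D$ coordinates.
\end{theorem}

The support is harder to estimate than its diagram.

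\begin{proposition}[Support estimation]\label{prop:haus}
Let $m=0$, let the noise be $N(0,\sigma^2I_D)$, and let $D$ exceed an absolute constant. Every estimator of $\X$ has worst-case Hausdorff risk $\gtrsim1\wedge(\sigma^2D/n)^{1/(b+2)}$.
\end{proposition}

\begin{remark} We draw some consequences.
\begin{enumerate}
\item Take $D=d=n^{3/2}$, $\sigma=n^{-1/4}$ and $m=o(n)$. Gaussian noise vectors then have length about $\sqrt n$, and each squared distance between observations fluctuates by about $n^{1/4}$, while $\X$ has diameter at most $1$. No estimator of $\X$ is consistent in the Hausdorff distance. Nevertheless $\psi\to0$.
\item The costs of outliers and of noise add. The adversary gains only a constant factor from seeing the noise. In particular, the logarithm in the upper bound of \citet{vsfk} need not multiply $m$, at any noise level.
\item The middle term is the cost of not knowing the noise law. The dimension enters only through the last term.
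\item Suppose $\X$ has reach at least $\tau$. If the bottleneck error is below $\tau/4$, the bars born before $\tau/4$ and dying after $3\tau/4$ count the Betti numbers of $\X$. Homology can therefore be recovered as soon as $\psi\le c\tau$, with no condition on $\sigma\sqrt d$.
\end{enumerate}
\end{remark}

\section{Landmark filtrations and their statistical properties}\label{sec:landmark}

Both estimators have one tuning parameter $k\in[n]$, the size of a group. Put
\[
\eps_k=(k/n)^{1/b},\qquad L_k=\log(en/k),\qquad\eta_k^2=\sigma^2\big(L_k+\sqrt{DL_k/k}\big).
\]
A ball of radius $\eps_k$ holds at least about $k$ signals, and $\eta_k$ is the accuracy with which groups of $k$ points can be compared. Let $M$ be a large constant. We call $k$ \emph{admissible} if
\[
k\ge M\log n,\qquad k\ge m,\qquad\eta_k\le\eps_k .
\]
When $M\eps_k\ge1$, both estimators return a single point, whose error is at most $1\le M\eps_k$. They do the same if a list below is empty. We now assume $M\eps_k<1$.

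Inner products between distinct observations are unbiased, but the noise energies $\|\xi_i\|^2$ are large and unknown. Without them, it is hard to tell a tight group from a group spread over many orthogonal directions. We therefore estimate the energies and the groups in turn, halving the scale each time.

\begin{definition}[Landmark estimator]\label{def:landmark}
Let $r_j=2^jM\eps_k$, and let $J$ be the first index with $r_J\ge1$. Fix disjoint batches $I_0,\dots,I_J\subset[n]$ with $|I_j|=\lceil6k(48/r_j)^b\rceil$; they exist when $M$ is large. For $O\subset[n]$ with $|O|\le2k$, construct lists $\cL_j$ of weighted $k$-subsets of $I_j\setminus O$ as follows.

The list $\cL_J$ has one member $A$, the first $k$ indices of $I_J\setminus O$, with weight $w_A=\frac1{k(k-1)}\sum_{i\in A}\|Y_i-\bar Y_A\|^2$. Given $\cL_{j+1}$, estimate the noise energy of $i\in I_j\setminus O$ by the power distance
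\[
g_i=\min_{B\in\cL_{j+1}}\big\{\|Y_i-\bar Y_B\|^2-w_B\big\}.
\]
For $k$-subsets $A,B$ of $I_j\setminus O$, put
\begin{gather*}
w_A=\frac1{k^2}\sum_{i\in A}g_i,\qquad\hat s_A^2=w_A+\frac1k\sum_{i\in A}\big(\|Y_i-\bar Y_A\|^2-g_i\big),\\
\hat\rho(A,B)=\Big(\|\bar Y_A-\bar Y_B\|^2-\frac1{k^2}\sum_{i\in A\triangle B}g_i\Big)_+^{1/2}.
\end{gather*}
Call $A$ \emph{localized} if $\hat s_A^2\le12r_j^2$. Let $\cL_j$ be a maximal family of localized sets with pairwise $\hat\rho>r_j/2$, chosen greedily in lexicographic order. Set $Z(O)=(\cL_0,\hat\rho\wedge1)$.

The estimator is $\widehat Z_k=Z(\widehat O)$, where $\widehat O$ minimizes $\max_{|O'|\le k}\dis\big(Z(O),Z(O\cup O')\big)$ over $|O|\le k$.
\end{definition}

\begin{theorem}[Landmark filtration]\label{thm:landmark}
Let $M=M(b)$ be large enough. Under $(\mathscr S)$, if $k$ is admissible, then with probability at least $1-n^{-1-1/b}$,
\[
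W_\infty\big(\dgm(\widehat Z_k),\dgm(\X)\big)\le\dis(\widehat Z_k,\X)\le33M\eps_k .
\]
\end{theorem}

The main point of the proof is that each list has size polynomial in $n/k$, although it is selected from exponentially many subsets in arbitrary dimension. The minimum defining $g_i$ therefore cannot overfit the noise of the next batch.

\section{A polynomial-time estimator}\label{sec:spectral}

Definition~\ref{def:landmark} uses exhaustive search. We can avoid it under two further conditions.
\begin{enumerate}
\item[(R)] \emph{Ahlfors regularity.} $P(B(x,r))\le\bar ar^b$ for all $x\in\X$ and $r>0$.
\item[(T)] \emph{Thin shell.} For some unknown $\nu$ and all $t\ge1$, $\pr\{|\|\xi_i\|^2-\nu|>2\sigma^2(\sqrt{Dt}+t)\}\le2e^{-t}$.
\end{enumerate}
Condition (T) holds for $N(0,\Sigma)$ noise with any $\Sigma$ as in \eqref{eq:noise} \citep{lm}. Constants that concern this estimator may also depend on $\bar a$.

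Let $2\hat\nu$ be the median over $i$ of the $k$th smallest of the numbers $\|Y_i-Y_j\|^2$, $j\ne i$. Let $K=(\ip{Y_i}{Y_j})_{i,j}-\hat\nu I_n$. For $U\subset[n]$, let $\cH_U$ be the space of vectors in $\R^n$ that are supported on $U$ and sum to zero, and put
\[
\lambda(U)=\max\{|u^\top Ku|:u\in\cH_U,\ \|u\|=1\}.
\]
Given a large constant $\Lambda$, call $U$ \emph{tight} if $\lambda(U)\le|U|\Lambda^2\eps_k^2$. To \emph{peel} a set $S$ is to compute, for $t=1,2,\dots$,
\[
U_t=\Big\{i\in S:\sum_{t'<t}u_{t'}(i)^2<1\Big\}\quad\text{and a unit vector $u_t\in\cH_{U_t}$ attaining $\lambda(U_t)$}.
\]
After $p$ steps, the vectors $F_i=(u_t(i))_{t\le p}$ satisfy
\begin{equation}\label{eq:peel}
\|F_i\|^2\le2,\qquad\sum_{i\in S}\|F_i\|^2=p,\qquad\sum_{i\in S}F_i=0,\qquad|S\setminus U_{p+1}|\le p .
\end{equation}
The first inequality limits the total influence of any one outlier.

\begin{definition}[Spectral estimator]\label{def:spectral}
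Let $\gamma=2^{-30}$. Starting from $S=[n]$, process each set $S$ of size $s\ge k$ as follows. Smaller sets are discarded.
\begin{enumerate}[label=\arabic*.]
\item Peel $S$ for $\lfloor s/8\rfloor$ steps. If some $U_t$ is tight, \emph{record} it and stop peeling before computing $u_t$.
\item Choose $\theta\in[2/3,5/6]$ to minimize the number of $i$ with $|\|F_i\|-\theta|\le\gamma$. Process the child $S_0=\{i\in S:\|F_i\|\ge\theta-\gamma\}$.
\item If Step 1 recorded nothing, draw standard Gaussian vectors $\zeta$ until at least $2^{-19}s$ of the numbers $\phi_i=\ip{F_i}\zeta$ exceed $2^{-7}$ and at least $2^{-19}s$ are below $-2^{-7}$. Choose $\theta'\in[-2^{-8},2^{-8}]$ to minimize the number of $i$ with $|\phi_i-\theta'|\le\gamma$. Process the children
\[
S_\pm=\{i\in S:\|F_i\|\le\theta+\gamma,\ \pm(\phi_i-\theta')\ge-\gamma\}.
\]
\end{enumerate}
Run this recursion independently $\lceil M\log n\rceil$ times. For each unordered pair of distinct recorded sets $U,V$, take disjoint $A_1\subset U$ and $B_1\subset V$ of size $\lfloor k/3\rfloor$. Peel $A_1\cup B_1$ for $\lfloor k/8\rfloor$ steps, maximizing $|u^\top Ku|$ over $\cH_{A_t}\oplus\cH_{B_t}$, where $A_t,B_t$ are the surviving parts. Let $(A,B)$ be the pair $(A_t,B_t)$ with the smallest maximum. With $f=\mathbf 1_A/|A|-\mathbf 1_B/|B|$, put
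\[
\tilde\rho(U,V)=\Big(2\med_{i\in A}(Kf)_i-2\med_{i\in B}(Kf)_i-f^\top Kf\Big)_+^{1/2}.
\]
The estimator $\widetilde Z_k$ is the collection of recorded sets, with dissimilarity $\tilde\rho\wedge1$.
\end{definition}

\begin{theorem}[Spectral filtration]\label{thm:spectral}
There are $\Lambda,M,C_1$, depending only on $(b,\bar a)$, with the following property. Under $(\mathscr S)$, \textup{(R)} and \textup{(T)}, if $k$ is admissible and $k\ge MmL_k$, then with probability at least $1-n^{-1-1/b}$,
\[
W_\infty\big(\dgm(\widetilde Z_k),\dgm(\X)\big)\le\dis(\widetilde Z_k,\X)\le C_1\eps_k .
\]
The space $\widetilde Z_k$ has $O((n/k)^2\log n)$ points. It is computed in an expected number $O(n^2d+n^4\log^2n)$ of operations, counting $O(s^3)$ for an eigenproblem of order $s$.
\end{theorem}

\subsection{Computational considerations}

In a fixed homological degree, each value of $\rad$ that is needed comes from a quadratic program of fixed size. Hence $\dgm(\widetilde Z_k)$ is computable in polynomial time, with an exponent that does not depend on $b$ or $d$. With $k$ chosen as in Section~\ref{sec:lepski}, its risk is bounded by \eqref{eq:rate} with $m\log(en/m)$ in place of $m$. The next result shows that (R) and (T) do not make the statistical problem easier, except perhaps by logarithmic factors.

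\begin{proposition}[Lower bound for regular measures]\label{prop:regular}
Let $b<d$ be an integer and let $\bar a$ exceed a constant depending on $b$. The minimax risk under $(\mathscr S)$, \textup{(R)} and \textup{(T)} is $\gtrsim1\wedge\{((m+1)/n)^{1/b}+\sigma+\kappa^{1/(b+4)}\}$.
\end{proposition}

Regularity does matter for computation. We use the \emph{planted clique conjecture} in the following form. For fixed $\beta\in(1/2,1)$, no randomized polynomial-time test distinguishes, with error tending to zero, the random graph $G(N,1/2)$ from the same graph with a clique added on a set that contains each vertex independently with probability $N^{-\beta}$.

\begin{theorem}[Computational barrier]\label{thm:hard}
Assume the planted clique conjecture and fix $b>0$. No polynomial-time estimator of the degree-zero diagram has worst-case risk $O(n^{1/(5b+20)}\psi)$ under $(\mathscr S)$. This holds even with $m=0$, $D=d=n$, known $\sigma$, and condition \textup{(T)}.
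\end{theorem}

\section{Auto-tuning the parameter $k$}\label{sec:lepski}

The error bounds above are multiples of the known quantity $\eps_k$. The unknowns $m,\sigma,D$ only determine how large $k$ must be, so the method of \citet{lepski} applies. Let $\mathcal K$ consist of $n$ and the powers of two in $[M\log n,n]$. Write $\mathsf D_k$ for $\dgm(\widehat Z_k)$ or $\dgm(\widetilde Z_k)$, and $C_1\eps_k$ for the corresponding error bound, with $C_1\ge M$. Put
\[
\hat k=\min\big\{k\in\mathcal K:W_\infty(\mathsf D_k,\mathsf D_{k'})\le2C_1\eps_{k'}\text{ for all }k'\in\mathcal K,\ k'\ge k\big\}.
\]

\begin{theorem}[Adaptive filtrations]\label{thm:lepski}
Each of the following bounds holds with probability at least $1-n^{-1/b}$, and in expectation.
\begin{enumerate}
\item For the landmark estimator under $(\mathscr S)$, $W_\infty(\mathsf D_{\hat k},\dgm(\X))\lesssim\psi(n,m,\sigma,D)$.
\item For the spectral estimator under $(\mathscr S)$, \textup{(R)} and \textup{(T)}, $W_\infty(\mathsf D_{\hat k},\dgm(\X))\lesssim\psi(n,m\log(en/m),\sigma,D)$.
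\end{enumerate}
If $W_\infty$ is restricted throughout to a fixed finite set of degrees, the estimator in \textup{(ii)} runs in expected polynomial time.
\end{theorem}

Part (i) is the upper bound in Theorem~\ref{thm:minimax}.

\section{Conclusion \& Discussion}

We have found the minimax rate for persistence diagrams under high-dimensional noise and adversarial contamination. The dimension enters through $\sigma^4D/n$, and not through the length $\sigma\sqrt D$ of the noise. For regular measures and thin-shell noise, nearly this rate is attainable in polynomial time.

Some questions remain. The spectral estimator loses a factor $\log(en/m)$ in the number of outliers and uses (T); we do not know whether either is necessary. We have not determined the best polynomial-time rate without (R). When the noise law is known and the middle term of \eqref{eq:rate} dominates, deconvolution can improve on our bound. Finally, our constants were chosen to keep the proofs short, and a practical version of the method would need much smaller ones.

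\appendix
\section{Proofs}\label{sec:proofs}

\textbf{Notation.} When $k$ is fixed we write $\eps,L,\eta$ for $\eps_k,L_k,\eta_k$. There are at most $e^{kL}$ subsets of $[n]$ of size at most $k$, and $n\le e^{kL}$. For $x,R,h\ge0$, considering $R\ge h$ and $R<h$ separately gives
\begin{equation}\label{eq:sqrt}
|x^2-R^2|\le hR+h^2\quad\Longrightarrow\quad|x-R|\le2h .
\end{equation}
Since $\X$ has diameter at most $1$, truncating a dissimilarity at $1$ does not increase its $\dis$ to $\X$.

\subsection{Proof of Lemma~\ref{lem:stab}}

For finite $\alpha\subset\R^d$, the minimax theorem gives
\[
\rad(\alpha)^2=\max_\pi\min_y\sum_{z\in\alpha}\pi_z\|z-y\|^2=\min_y\max_{z\in\alpha}\|z-y\|^2 .
\]
So $V^t[\X]$ is the nerve of the open $t$-balls centered on $\X$, and the first claim is the persistent nerve theorem.

Let $\mathcal R$ be a correspondence with distortion $h$. Let $\alpha$ be a finite subset of one space and $\alpha'$ a finite subset of its image under $\mathcal R$. Map each point of $\alpha'$ to a corresponding point of $\alpha$, and push probability vectors forward. Minkowski's inequality gives $\rad(\alpha')\le\rad(\alpha)+h/\sqrt2$. A correspondence with this property in both directions induces an $h/\sqrt2$-interleaving of the persistence modules \citep[Proposition~4.2]{cso}. Both modules are q-tame, so their diagrams are within $h/\sqrt2$ \citep{csgo}. \qed

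\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}\label{sec:lower}

We use Le Cam's lemma: if two mixtures of experiments are within $1/2$ in total variation, and every diagram in the first is at least $\Delta$ from every diagram in the second, then the risk is at least $\Delta/8$.

For $w\le1/e$, let $s$ equal $0$ with probability $1-w$, and $\pm1$ with probability $w/2$ each. Then
\begin{equation}\label{eq:sparse}
\E e^{ts}=1+w(\cosh t-1)\le e^{t^2/\ell(w)} .
\end{equation}
Indeed, for $|t|\le\ell(w)$ we have $w(\cosh t-1)\le t^2/(2\ell(w)^2)$, because $(\cosh t-1)/t^2$ increases with $|t|$. For larger $|t|$ we have $\E e^{ts}\le e^{|t|}$.

Let $P_{w,z}$ be the law of $sz$. If $w=2(4h)^b$ and $h/2\le\|z\|\le2h$, then $P_{w,z}$ is standard, since its support has diameter at most $4h$ and each atom has mass at least $(4h)^b$. Its degree-zero diagram is at distance $\|z\|/4\ge h/8$ from that of a point.

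\medskip\noindent\textbf{1. Outliers.} Let $w=(m\vee1)/(4n)$, with no noise. With probability at least $3/4$, at most $m$ samples from $P_{w,z}$ are nonzero, and the adversary moves them to $0$. Comparison with $P=\delta_0$ gives $\mathfrak R\gtrsim((m\vee1)/n)^{1/b}$.

\medskip\noindent\textbf{2. Sampling.} By Step 1 we may assume $n$ is large. Let $\beta=1/(2b+2)$, $N=\lfloor n^\beta\rfloor$, $w=\beta\log n/(4n)$ and $h=w^{1/b}$. On a line, let $P_0$ give mass $w$ to each of $h,3h,\dots,(2N-1)h$, and share the rest equally among $0,2h,\dots,2Nh$. Let $P_j$ be $P_0$ conditioned to avoid the $j$th light atom.

These measures are standard. Each atom has mass at least $h^b$, and a ball of radius $r\in[h,2Nh]$ centered on the support has mass at least $1/(2N+2)\ge(2Nh)^b$. The degree-zero diagram of $P_j$ is at distance at least $h/2$ from that of $P_0$. Under $P_0^n$, the likelihood ratios $dP_j^n/dP_0^n$ have second moment $(1-w)^{-n}\le n^{\beta/2}$ and cross moments $(1-2w)^n(1-w)^{-2n}\le1$. Their average therefore has variance at most $n^{\beta/2}/N\to0$, and $\mathfrak R\gtrsim(\log n/n)^{1/b}$.

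\medskip\noindent\textbf{3. Noise.} Let $\sigma>0$, and let $\psi_2,\psi_3$ be the last two terms of \eqref{eq:rate}, each truncated at $1$. Put $h=c(\psi_2\vee\psi_3)$ and $w=2(4h)^b$, with $c$ small. Write $q=nw$ and $\vartheta=h^2/\sigma^2$. We show that $\mathfrak R\gtrsim h$. By Step 1 we may assume $q\ge1$.

For small $c$ we have $\frac b2\log(1/h)\le\ell(w)\le b\log(1/h)$. Moreover, $\log(1/h)\ge\ell(\sigma)/2$ if $h=c\psi_2$, and $\log(1/h)\ge\ell(\kappa)/(2b+8)$ if $h=c\psi_3$. Hence, for any absolute constant $c_1>0$, we can choose $c$ so that one of the following holds:
\[
\text{(A)}\quad\vartheta\le\ell(w)/2;\qquad\qquad\text{(B)}\quad\vartheta>\ell(w)/2\ \text{ and }\ \vartheta^2q\le c_1D\,\ell(w).
\]

In case (A), fix $z$ with $\|z\|=h$. By \eqref{eq:sparse}, the noise $\xi=sz$ satisfies \eqref{eq:noise}. The models $(X,\xi)=(0,sz)$ and $(X,\xi)=(sz,0)$ produce the same data, which proves the claim.

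In case (B), let the noise be $N(0,\sigma^2I_D)$. We compare $\delta_0$ with the mixture of $P_{w,hv}$ over $v\sim N(0,I_D/D)$. Condition (B) gives $\vartheta q/D\le2c_1$, so $D\ge1/(4c_1)$, and $\|v\|\in[1/2,2]$ with probability at least $15/16$ when $c_1$ is small. The vector of labels $\mathbf s=(s_1,\dots,s_n)$ has at most $16q$ nonzero entries with probability at least $15/16$. Condition the mixture on the latter event. For independent copies $(\mathbf s,v)$ and $(\mathbf s',v')$, its divergence from the null satisfies
\begin{equation}\label{eq:chi}
1+\chi^2=\E e^{\vartheta\ip{\mathbf s}{\mathbf s'}\ip v{v'}}=\E\Big(1-\frac{\vartheta^2\ip{\mathbf s}{\mathbf s'}^2}{D^2}\Big)^{-D/2}\le\E e^{\vartheta^2\ip{\mathbf s}{\mathbf s'}^2/D},
\end{equation}
because $\vartheta|\ip{\mathbf s}{\mathbf s'}|/D\le32c_1\le1/2$. Given $\mathbf s$, and without the conditioning on $\mathbf s'$, \eqref{eq:sparse} shows that $\ip{\mathbf s}{\mathbf s'}$ is sub-Gaussian with variance proxy $32q/\ell(w)$. Thus $\chi^2\le\frac{16}{15}\{(1-64c_1)^{-1/2}-1\}\le1/4$ for small $c_1$. Removing the conditioning on $\mathbf s$, and conditioning on $\|v\|\in[1/2,2]$, each cost at most $1/16$ in total variation. Le Cam's lemma now applies.

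\medskip
For the last claim of the theorem, note that Steps 1 and 2 remain valid when independent Gaussian noise is added to all the experiments. If $\psi_3\ge C\sigma\sqrt{\ell(\sigma)}$ with $C$ large, then $\ell(w)\le b\,\ell(\sigma)<2\vartheta$, so we are in case (B). \qed

\subsection{Proofs of Propositions~\ref{prop:haus} and~\ref{prop:regular}}

\textbf{Proposition~\ref{prop:haus}.} Let $h=c\{1\wedge(\sigma^2D/n)^{1/(b+2)}\}$ and $w=2(4h)^b$. There are $e^{c'D}$ unit vectors $v\in\R^D$ whose pairwise inner products are at most $1/2$ in absolute value. The supports of the measures $P_{w,hv}$ are then at least $h$ apart in the Hausdorff distance. By convexity, the Kullback--Leibler divergence of the data from pure noise is at most $nwh^2/(2\sigma^2)\le4^bc^{b+2}D$. For small $c$, Fano's inequality gives the result. \qed

\medskip\noindent\textbf{Proposition~\ref{prop:regular}.} Replacing $D$ by $D\wedge(d-b)\ge D/(b+1)$, we may work in $\R^b\times\R^D$. Let $X^0$ be uniform on $[0,c_0]^b$, let $h\le c_0/2$, and let $s$ be an independent random sign multiplied by $\mathbf 1\{X^0\in[0,h]^b\}$. We compare the signals $(X^0,0)$ and $(X^0,sz)$, where $h/2\le\|z\|\le2h$.

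Under either law, a ball centered on the support, with radius $r$ at most the diameter, has mass $\asymp(r/c_0)^b$. Both laws are therefore standard and satisfy (R), once $c_0$ is small and $\bar a$ is large. The first support is convex, and the second has three components at distance at least $h/2$ from each other. So the diagrams differ by at least $h/8$. It remains to hide the difference in three situations.

If $n(h/c_0)^b\le(m+1)/4$, the adversary can undo all the displacements with probability at least $3/4$. If $h\le\sigma$, take $\|z\|=h$; then $sz$ is itself a noise satisfying \eqref{eq:noise} and (T), with $\nu=0$.

Finally, suppose that neither holds and $h^{b+4}\le c\kappa$. Use $N(0,\sigma^2I_D)$ noise in the second factor, and $z=hv$ as in case (B). With $q=n(h/c_0)^b>1/4$ and $\vartheta=h^2/\sigma^2>1$, we have $\vartheta q\le\vartheta^2q\le c_1D$ for small $c$. Condition on the $X_i^0$. With probability at least $15/16$, at most $16q$ of them lie in $[0,h]^b$. Then $\ip{\mathbf s}{\mathbf s'}$ has variance proxy $16q$, and \eqref{eq:chi} gives $1+\chi^2\le(1-32c_1)^{-1/2}$. We conclude as before. \qed

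\subsection{Proof of Theorem~\ref{thm:landmark}}

In Steps 1--4 the construction is applied to the uncorrupted data $Y_i=X_i+\xi_i$, simultaneously for all $|O|\le2k$. The constants $C$ do not depend on $M$. We use repeatedly that $\eta\le r_j/M$ and $k\ge M$. Write $s_A^2=\frac1k\sum_{i\in A}\|X_i-\bar X_A\|^2$.

\medskip\noindent\textbf{1. The good event.} Let $\mathcal N_j$ be an $r_j/48$-net of $\X$. It has at most $(96/r_j)^b\le n/k\le e^L$ points. By Chernoff's bound, except with probability $n^2e^{-3k/4}$:
\begin{enumerate}[leftmargin=3em]
\item[(E0)] For all $j$ and $x\in\X$, at least $3k$ indices $i\in I_j$ have $X_i\in B(x,r_j/24)$.
\end{enumerate}
Condition on the signals. Lemma~\ref{lem:conc} with $t=CkL$, and a union bound over $e^{O(kL)}$ choices, give the following except with probability $e^{-kL}$. Here $A,B$ are any $k$-sets, and $z,z'$ are any signals or averages of $k$ signals.
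\begin{enumerate}[leftmargin=3em]
\item[(E1)] $|\sum_{i\ne i'}u_iu_{i'}\ip{\xi_i}{\xi_{i'}}|\le C\eta^2$ for $u=\mathbf 1_A/k$ and for $u=(\mathbf 1_A-\mathbf 1_B)/k$.
\item[(E2)] $|\ip{\bar\xi_A}{z-z'}|\le C\eta\|z-z'\|$, \ $|\frac1k\sum_{i\in A}\ip{\xi_i}{X_i-\bar X_A}|\le C\eta s_A$, \ and $\bar\xi_A^\top\Sigma\bar\xi_A\le C\eta^4/L$.
\end{enumerate}

Next fix $O$ and $j<J$, and condition also on the noise in $I_{j+1},\dots,I_J$. This determines $\cL_{j+1}$, and the noise in $I_j$ is independent of it. If $|\cL_{j+1}|\le e^{900L}$, there are at most $e^{901kL}$ choices of a set $A\subset I_j$ with $|A|\le k$ and a map $i\mapsto B_i$ from $A$ to $\cL_{j+1}$. Apply Lemma~\ref{lem:conc}(i) with $z_i=X_i-\bar X_{B_i}-\bar\xi_{B_i}$ and $t=CkL$, and take a union bound over these choices and over $(O,j)$. Together with the last part of (E2), this gives, except with a further probability $e^{-kL}$:
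\begin{enumerate}[leftmargin=3em]
\item[(E3)] Whenever $|\cL_{j+1}|\le e^{900L}$, every such choice satisfies $|\frac1k\sum_{i\in A}\ip{\xi_i}{z_i}|\le C\eta R+C\eta^2$, where $R^2=\frac1k\sum_{i\in A}\|X_i-\bar X_{B_i}\|^2$.
\end{enumerate}
For large $M$, the total failure probability is at most $n^{-1-1/b}$. On the good event we prove, by downward induction on $j$, that
\begin{equation}\label{eq:inv}
\max_{A\in\cL_j}\big|w_A-\|\bar\xi_A\|^2\big|\le r_j^2,\qquad\sup_{x\in\X}\min_{A\in\cL_j}\|x-\bar X_A\|\le r_j,\qquad|\cL_j|\le e^{900L}.
\end{equation}

For $j=J$ only the first claim needs proof. Expanding the definition of $w_A$ gives
\[
k(k-1)\big(\|\bar\xi_A\|^2-w_A\big)=-ks_A^2-2\sum_{i\in A}\ip{\xi_i}{X_i-\bar X_A}+\sum_{i\ne i'\in A}\ip{\xi_i}{\xi_{i'}} .
\]
By (E1) and (E2), the error is at most $C/k+C\eta^2\le1\le r_J^2$. Now assume \eqref{eq:inv} for $j+1$, and write $r=r_j$.

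\medskip\noindent\textbf{2. The noise energies.} For $i\in I_j\setminus O$ and $B\in\cL_{j+1}$,
\begin{align*}
\|Y_i-\bar Y_B\|^2-w_B-\|\xi_i\|^2={}&\|X_i-\bar X_B\|^2+2\ip{\xi_i}{X_i-\bar X_B-\bar\xi_B}\\
&-2\ip{\bar\xi_B}{X_i-\bar X_B}+\big(\|\bar\xi_B\|^2-w_B\big).
\end{align*}
Take $B=B_i$, sum over $i\in A$, and divide by $k$. By (E2), (E3) and the induction hypothesis, the result is within $C\eta R+C\eta^2+4r^2$ of $R^2$. When $B_i$ is the minimizer defining $g_i$, the result is therefore at least $-C\eta^2-4r^2$. When $B_i$ is chosen with $\|X_i-\bar X_{B_i}\|\le2r$, it is at most $9r^2$. Since $g_i$ is a minimum,
\begin{equation}\label{eq:energy}
\frac1k\Big|\sum_{i\in A}\big(g_i-\|\xi_i\|^2\big)\Big|\le9r^2\qquad\text{for all }A\subset I_j\setminus O,\ |A|\le k .
\end{equation}

\medskip\noindent\textbf{3. Weights, spreads and distances.} Let $A,B$ be $k$-subsets of $I_j\setminus O$. By (E1) and \eqref{eq:energy}, $|w_A-\|\bar\xi_A\|^2|\le C\eta^2+9r^2/k\le r^2$. This is the first claim in \eqref{eq:inv}. Next,
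\[
\hat s_A^2=s_A^2+\frac2k\sum_{i\in A}\ip{\xi_i}{X_i-\bar X_A}+\frac1k\sum_{i\in A}\big(\|\xi_i\|^2-g_i\big)+\big(w_A-\|\bar\xi_A\|^2\big),
\]
so $|\hat s_A^2-s_A^2|\le C\eta s_A+10r^2$. Thus $A$ is localized if $s_A\le r$, and every localized set has $s_A\le5r$.

With $R=\|\bar X_A-\bar X_B\|$, (E1), (E2) and \eqref{eq:energy} give $|\hat\rho(A,B)^2-R^2|\le C\eta R+C\eta^2+18r^2/k$. By \eqref{eq:sqrt},
\begin{equation}\label{eq:dist}
\big|\hat\rho(A,B)-\|\bar X_A-\bar X_B\|\big|\le r/8 .
\end{equation}

\medskip\noindent\textbf{4. The new list.} Let $x\in\X$. By (E0), some $k$-subset $A$ of $I_j\setminus O$ has all its signals in $B(x,r/24)$, so it is localized. By maximality and \eqref{eq:dist}, some $B\in\cL_j$ has $\|x-\bar X_B\|\le r/24+r/2+r/8\le r$. This is the second claim.

For the third, \eqref{eq:dist} shows that the centers $\bar X_A$, $A\in\cL_j$, are more than $3r/8$ apart. The average of $900$ signals drawn independently from $A$ has mean squared distance $s_A^2/900\le(r/6)^2$ from $\bar X_A$. Hence $\bar X_A$ is within $r/6+r/48=3r/16$ of the average of some $900$-tuple of points of $\mathcal N_j$. Distinct members of $\cL_j$ need distinct tuples, so $|\cL_j|\le e^{900L}$. This completes the induction.

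At $j=0$, each center is within $s_A\le5r_0$ of $\X$, and each point of $\X$ is within $r_0$ of a center. With \eqref{eq:dist}, this gives $\dis(Z(O),\X)\le11M\eps$ for all $|O|\le2k$.

\medskip\noindent\textbf{5. The outliers.} Now apply the construction to the observed data. If $O\supset\cO$, then $Z(O)$ is unaffected by the corruption, so the last bound holds for it. At $O=\cO$, the criterion defining $\widehat O$ is therefore at most $22M\eps$. Consequently,
\[
\dis(\widehat Z_k,\X)\le\dis\big(Z(\widehat O),Z(\widehat O\cup\cO)\big)+\dis\big(Z(\widehat O\cup\cO),\X\big)\le33M\eps .
\]
Lemma~\ref{lem:stab} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:spectral}}

In Steps 1--5 the constants $C$ depend on neither $\Lambda$ nor $M$. Note that $m\le k/M$ and $\sigma\sqrt L\le\eta\le\eps$. Let $X$ and $\Xi$ be the matrices with rows $X_i$ and $\xi_i$. For $U\subset[n]$, write $U^\circ=U\setminus\cO$, $|U|_*=|U|\vee k$, and
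\[
\omega(U)^2=\max_{u\in\cH_U,\,\|u\|\le1}\|X^\top u\|^2=\max_{\|e\|=1}\sum_{i\in U}\ip{X_i-\bar X_U}e^2 .
\]
Comparing masses shows that, for $r\le R$, a subset of $\X$ of diameter at most $R$ contains at most $C(R/r)^b$ points that are more than $r$ apart.

\medskip\noindent\textbf{1. The good event.} Let $\mathcal N$ be an $\eps$-net of $\X$, so $|\mathcal N|\le n$. Chernoff's bound for balls centered on $\mathcal N$, with the packing bound above, gives the following except with probability $2ne^{-k/2}$.
\begin{enumerate}[leftmargin=3em]
\item[(N0)] Every ball of radius $r\ge\eps$ contains at most $Cnr^b$ signals. For each $x\in\mathcal N$ there is a set $T_x$ of $2k$ indices, determined by the signals, whose signals lie in $B(x,C\eps)$.
\end{enumerate}
Except with a further probability $Ce^{-k}$, all unit vectors $u,v$ supported on any sets $U,V$ satisfy:
\begin{enumerate}[leftmargin=3em]
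\item[(N1)] $|u^\top(\Xi\Xi^\top-\nu I)v|\le C\eps^2\sqrt{|U|_*|V|_*}$;
\item[(N2)] $|\ip{\Xi^\top u}{X^\top v}|\le C\eps\sqrt{|U|_*}\,\omega(V)$, if $V\subset U$ and $v\in\cH_V$;
\item[(N3)] $|\ip{\Xi^\top v}{X_i-X_j}|\le C\sigma\sqrt k\,\|X_i-X_j\|$ for all $i,j$, if $V=T_x$ for some $x\in\mathcal N$.
\end{enumerate}
To prove these, recall that the unit sphere of an $s$-dimensional space has a $1/4$-net of size $9^s$, and that the norm of a linear, bilinear or quadratic form is at most twice its maximum modulus on such nets. For (N1), Lemma~\ref{lem:conc}(iii) and (T), with $t=CkL$, bound the norm of every principal submatrix of $\Xi\Xi^\top-\nu I$ of order at most $2k$ by $Ck\eta^2$. Now cut $u$ and $v$ into pieces with at most $k$ coordinates and apply the Cauchy--Schwarz inequality. For (N2), there are at most $2^se^{sL}$ pairs $V\subset U$ with $|U|_*=s$; use Lemma~\ref{lem:conc}(i) with $t=CsL$ and sum over $s\ge k$. For (N3), use Lemma~\ref{lem:conc}(i) with $t=Ck$ and a union bound over $(x,i,j)$.

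From now on, the data are fixed in this event. For inliers $i\ne j$ with $R=\|X_i-X_j\|$, (N1) and (N2) give
\[
\big|\|Y_i-Y_j\|^2-2\nu-R^2\big|\le C\eps\sqrt kR+Ck\eps^2 .
\]
So $\|Y_i-Y_j\|^2\ge2\nu-Ck\eps^2$ always, and $\|Y_i-Y_j\|^2\le2\nu+Ck\eps^2$ when $R\le C\eps$. Each inlier has at least $k$ other inliers whose signals are within $C\eps$ of its own, and $m<k$. Hence $|\hat\nu-\nu|\le Ck\eps^2$, and (N1) also holds with $\hat\nu$ in place of $\nu$. For $u,v$ supported on inliers, we will use the expansion
\begin{equation}\label{eq:expand}
v^\top Ku=\ip{X^\top v}{X^\top u}+\ip{\Xi^\top v}{X^\top u}+\ip{X^\top v}{\Xi^\top u}+v^\top(\Xi\Xi^\top-\hat\nu I)u .
\end{equation}

\medskip\noindent\textbf{2. Geometric meaning of $\lambda(U)$.} Let $s=|U|\ge7k/8$ and $\lambda(U)\le sr^2$, with $r\ge\eps$. We claim that
\begin{equation}\label{eq:geom}
\omega(U^\circ)\le C\sqrt s\,r,\qquad\operatorname{dist}(\bar X_{U^\circ},\X)\le Cr,\qquad s\le Cnr^b,\qquad\sum_{i\in U^\circ}\|X_i-\bar X_{U^\circ}\|^2\le CLsr^2 .
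\end{equation}
Write $\omega=\omega(U^\circ)$. Applying \eqref{eq:expand} to a vector attaining $\omega$ gives $\omega^2\le sr^2+C\eps\sqrt s\,\omega+Cs\eps^2$. This proves the first bound.

Cover the signals of $U^\circ$ with $R\le\|X_i-\bar X_{U^\circ}\|<2R$ by $C$ balls of radius $R/2$ centered at such signals. In each ball, every $X_i-\bar X_{U^\circ}$ has component at least $R/2$ in the direction of the ball's center, so the ball holds at most $4\omega^2/R^2$ of them. The annulus therefore holds at most $Csr^2/R^2$. Summing over dyadic $R$ shows that half of the signals of $U^\circ$ are within $Cr$ of $\bar X_{U^\circ}$. This gives the second bound and, by (N0), the third. The fourth follows because there are at most $CL$ dyadic scales between $\eps$ and $1$.

\medskip\noindent\textbf{3. Eigenvectors are nearly constant on small balls.} Fix $x\in\mathcal N$ and let $T=T_x\setminus\cO$, so $|T|\ge3k/2$. Suppose $s=|U|\ge7k/8$, and let $u$ attain $\lambda=\lambda(U)=sr^2$, with $r\ge\eps$. If $\bar u$ is the mean of $u$ on $T\cap U$ (zero if this set is empty), we claim that
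\begin{equation}\label{eq:const}
\sum_{i\in T\cap U}(u(i)-\bar u)^2\le C\,\frac{k\eps^2}{sr^2}+4\sum_{i\in\cO}u(i)^2 .
\end{equation}
Write $u=u'+u''$, where $u'$ is the orthogonal projection of $u$ onto $\cH_{U^\circ}$. Then $u''\in\cH_U$. Since $u$ sums to zero and $m\le|U^\circ|$,
\begin{equation}\label{eq:proj}
\|u''\|^2=\sum_{i\in\cO}u(i)^2+\frac1{|U^\circ|}\Big(\sum_{i\in\cO}u(i)\Big)^2\le2\sum_{i\in\cO}u(i)^2 .
\end{equation}
Let $v\in\cH_{T\cap U}$ be a unit vector. The compression of $K$ to $\cH_U$ has norm $\lambda$, and $u$ is an eigenvector with eigenvalue $\pm\lambda$. Hence
\[
\lambda|v^\top u|=|v^\top Ku|\le|v^\top Ku'|+\lambda\|u''\| .
\]
Expand $v^\top Ku'$ by \eqref{eq:expand}. Since $\omega(T\cap U)\le C\eps\sqrt k$, the first, third and fourth terms are at most $C\eps r\sqrt{ks}$ in absolute value, by \eqref{eq:geom}, (N2) and (N1). For the second, let $X_j$ be the signal of $U^\circ$ nearest to $\bar X_{U^\circ}$. By (N3) and \eqref{eq:geom},
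\[
|\ip{\Xi^\top v}{X^\top u'}|\le C\sigma\sqrt k\sum_{i\in U^\circ}|u'(i)|\,\|X_i-X_j\|\le C\sigma\sqrt{kLs}\,r\le C\eps r\sqrt{ks}.
\]
Maximizing over $v$ proves \eqref{eq:const}.

\medskip\noindent\textbf{4. The size of the recursion.} This step holds for arbitrary data. Consider a set $S$ of size $s$ for which the Gaussian vector $\zeta$ is drawn. Let $Q_1$ and $Q_2$ be the averages of $|\phi_i|$ and $\phi_i^2$ over $S$. By \eqref{eq:peel} with $s/9\le p\le s/8$, we have $\E Q_1\ge p/(s\sqrt\pi)\ge1/16$ and $\E Q_1^2\le\E Q_2\le1/8$. The Paley--Zygmund and Markov inequalities give
\[
\pr(Q_1\ge1/32,\ Q_2\le32)\ge1/128-1/256=1/256 .
\]
On this event, the positive and negative parts of $\phi$ each have average at least $1/64$, because $\sum_i\phi_i=0$. By the Cauchy--Schwarz inequality, each exceeds $2^{-7}$ on a fraction at least $2^{-14}/32=2^{-19}$ of $S$. So each draw is accepted with probability at least $1/256$.

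We have $|S_0|\le s/2$ by \eqref{eq:peel}, and $|S_\pm|\le(1-2^{-19})s$ by construction. Averaging over the thresholds shows that the bands around $\theta$ and $\theta'$ contain at most $12\gamma s$ and $256\gamma s$ indices. The sizes of the children thus sum to at most $(1+268\gamma)s$, and their squares sum to at most $(1-2^{-20})s^2$.

It follows that $\sum|S|^2\le Cn^2$ over one run. A run therefore records $O((n/k)^2)$ sets and has expected cost $O(n^4)$. Each value of $\tilde\rho$ costs $O(k^4)$, and $K$ costs $O(n^2d+n^2\log n)$. This proves the claims on size and running time.

\medskip\noindent\textbf{5. Every small ball reaches a recorded set.} We follow $T$ down the recursion. At a set $S$ of size $s\ge k$, let $\mu_t$ be the mean of $u_t$ on $T\cap U_t$ and let $\mu=(\mu_t)_t$. For $i\in T\cap S$, put
\[
e_i^2=\sum_{t:\,i\in U_t}(u_t(i)-\mu_t)^2 ,
\]
where $t$ runs over the steps at which $u_t$ was computed. At these steps $U_t$ is not tight, so $\lambda(U_t)=|U_t|r^2$ with $r>\Lambda\eps$. Also $r\ge c\eps(s/k)^{1/b}$ by \eqref{eq:geom}. Thus $\eps^2/r^2\le C\Lambda^{-1}(k/s)^{1/b}$. Summing \eqref{eq:const} over $t$, and using $\|F_i\|^2\le2$ for the outliers, gives
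\[
\sum_{i\in T\cap S}e_i^2\le H(s):=Ck\Lambda^{-1}(k/s)^{1/b}+8m .
\]
Declare $i\in T\cap S$ \emph{lost} if $e_i>\gamma$. At most $H(s)/\gamma^2$ indices are lost in this way. There are two cases.

\emph{Case I: $\|\mu\|\ge\theta$.} A remaining index either left the sets $U_t$, so that $\|F_i\|\ge1$, or satisfies $\|F_i-\mu\|=e_i\le\gamma$. In both cases it belongs to $S_0$, and we move to $S_0$.

\emph{Case II: $\|\mu\|<\theta$.} A remaining index has $\|F_i\|\le\|\mu\|+e_i<\theta+\gamma<1$. It therefore lies in every $U_t$, and $\|F_i-\mu\|=e_i$. If a set was recorded, it contains all remaining indices, and we stop. Otherwise, we also declare $i$ lost if $|\ip{F_i-\mu}\zeta|>\gamma$. For the accepted $\zeta$, this has probability at most $256e_i^2/\gamma^2$. The other indices all lie in $S_+$ if $\ip\mu\zeta\ge\theta'$, and all lie in $S_-$ if not. We move to that child.

Along this path the sizes decrease geometrically, so there are at most $CL$ processed sets and $\sum(k/s)^{1/b}\le C$. The expected number of lost indices is at most $Ck/\Lambda+CmL$, which is at most $k/4$ once $\Lambda$ and $M$ are large. With probability at least $1/2$, at most $k/2$ indices are lost. Then every set on the path keeps $k$ indices of $T$, none is discarded, and the path ends at a recorded set $U$ with $|U\cap T|\ge k$. Over all the runs, this happens for every $x\in\mathcal N$, except with probability $n2^{-M\log n}$. For large $M$, the failure probabilities sum to at most $n^{-1-1/b}$.

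From now on $C$ may depend on $\Lambda$. By \eqref{eq:geom}, every recorded set $U$ has $|U|\le Ck$, $\omega(U^\circ)\le C\eps\sqrt k$ and $\operatorname{dist}(\bar X_{U^\circ},\X)\le C\eps$. Moreover,
\begin{equation}\label{eq:sub}
\|\bar X_G-\bar X_{U^\circ}\|\le\omega(U^\circ)/\sqrt{|G|}\le C\eps\qquad\text{for all }G\subset U^\circ,\ |G|\ge k/8 .
\end{equation}
Taking $G=U\cap T$ shows that the centers $\bar X_{U^\circ}$ of the recorded sets are within Hausdorff distance $C\eps$ of $\X$.

\medskip\noindent\textbf{6. Distances between recorded sets.} Fix recorded sets $U\ne V$. During the peeling, $A_t$ and $B_t$ keep at least $k/5$ indices each. By \eqref{eq:expand}, (N1) and (N2), $|v^\top Kv|\le Ck\eps^2$ for unit vectors $v\in\cH_{A_t^\circ}\oplus\cH_{B_t^\circ}$. By \eqref{eq:peel}, at some step $\sum_{i\in\cO}u_t(i)^2\le2m/\lfloor k/8\rfloor\le1/32$. Apply \eqref{eq:proj} to each of the two blocks, and write $u_t=u'+u''$ with $\|u''\|\le1/4$. The maximum $\lambda$ at this step satisfies
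\[
\lambda\le|u'^\top Ku'|+|u''^\top K(u_t+u')|\le Ck\eps^2+\lambda/2 .
\]
Hence, for the selected pair $(A,B)$, the compression of $K$ to $\cH_A\oplus\cH_B$ has norm at most $Ck\eps^2$.

Let $f^\circ=\mathbf 1_{A^\circ}/|A^\circ|-\mathbf 1_{B^\circ}/|B^\circ|$ and $R=\|X^\top f^\circ\|$. By \eqref{eq:sub}, $R$ is within $C\eps$ of $\|\bar X_{U^\circ}-\bar X_{V^\circ}\|$. We have $f-f^\circ\in\cH_A\oplus\cH_B$, and both $f$ and $f^\circ$ have norm $\asymp k^{-1/2}$. Since $\cH_{A^\circ\cup B^\circ}$ is the orthogonal sum of $\cH_{A^\circ}$, $\cH_{B^\circ}$ and $\R f^\circ$, we also have $\omega(A^\circ\cup B^\circ)\le C\sqrt k(R+\eps)$. Put $\Delta=\eps(R+\eps)$. Then \eqref{eq:expand}, (N1), (N2) and the norm bound give
\[
|f^{\circ\top}Kf^\circ-R^2|\le C\Delta,\qquad|(f-f^\circ)^\top K(f-f^\circ)|\le C\eps^2,
\]
and, for unit vectors $v\in\cH_{A^\circ}\oplus\cH_{B^\circ}$,
\[
|v^\top Kf|\le|v^\top Kf^\circ|+|v^\top K(f-f^\circ)|\le C\sqrt k\,\Delta .
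\]
The last bound says that the entries of $Kf$ on $A^\circ$ have standard deviation at most $C\Delta$. As $|A^\circ|>\frac23|A|$, Chebyshev's inequality places their mean within $C\Delta$ of the median over $A$. The same holds for $B$, so the difference of the two medians is within $C\Delta$ of $f^{\circ\top}Kf$. Finally,
\[
2f^{\circ\top}Kf-f^\top Kf=f^{\circ\top}Kf^\circ-(f-f^\circ)^\top K(f-f^\circ).
\]
Thus $|\tilde\rho(U,V)^2-R^2|\le C\Delta$, and $|\tilde\rho(U,V)-R|\le C\eps$ by \eqref{eq:sqrt}. Together with Step 5, this gives $\dis(\widetilde Z_k,\X)\le C\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $N=2n$, $w=N^{-7/12}$, $h=w^{1/b}$ and $\sigma=h/\sqrt{2nw}$. Split the $N$ vertices of a graph into two fixed halves. Let $Y_i\in\{\pm\sigma\}^n$ record the edges ($+$) and non-edges ($-$) from the $i$th vertex of the first half to the second half. (If the number of vertices is odd, ignore one.)

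Without a clique, the data follow $(\mathscr S)$ with $P=\delta_0$ and $\Sigma=\sigma^2I_n$. With a clique, condition on its part $G$ in the second half. With probability tending to one, $nw/2\le|G|\le2nw\le\sqrt n$. The $Y_i$ are then i.i.d. with signal law $(1-w)\delta_0+w\delta_z$, where $z=\sigma\mathbf 1_G$. The noise has independent symmetric $\pm\sigma$ coordinates, except that it vanishes on $G$ when $X_i=z$. So \eqref{eq:noise} holds, and (T) holds with $\nu=\sigma^2n$. Since $h/2\le\|z\|\le h$, the signal law is standard, and its degree-zero diagram is at least $h/8$ from that of a point.

Now $n^{-1/b}\asymp hn^{-5/(12b)}$, $\sigma\asymp hn^{-5/24}$ and $\kappa=\sigma^4\asymp h^{b+4}n^{-1/4}$. Hence $\psi\le hn^{-1/(4b+16)+o(1)}$, and $n^{1/(5b+20)}\psi=o(h)$. Given an estimator with this risk, declare that there is a clique when its output is more than $h/16$ from the diagram of a point. By Markov's inequality the error of this test tends to zero, contradicting the conjecture. \qed

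\subsection{Proof of Theorem~\ref{thm:lepski}}

Let $k^*$ be the least element of $\mathcal K$ that is admissible or equal to $n$. Every larger element has the same property, because $\eta_k$ decreases and $\eps_k$ increases with $k$. By Theorem~\ref{thm:landmark}, with probability at least $1-n^{-1/b}$, the error of $\mathsf D_k$ is at most $C_1\eps_k$ for all $k\ge k^*$ in $\mathcal K$. On this event $\hat k\le k^*$, and the error of $\mathsf D_{\hat k}$ is at most $3C_1\eps_{k^*}$. Off this event the error is at most $1$, and $n^{-1/b}\le\psi$.

It remains to check that $\eps_{k^*}\lesssim\psi$, for which we may assume $\psi<1$. Suppose $\eps_k\ge\psi$. Then $\eps_k\ge\sigma\vee\kappa$, so $L_k\le(1+b)\ell(\eps_k)\le(1+b)(\ell(\sigma)\wedge\ell(\kappa))$. Therefore
\[
\eta_k^2=\sigma^2L_k+\big(\kappa L_k\eps_k^{-b}\big)^{1/2}\le2(1+b)\psi^2 .
\]
Also $n\psi^b\ge m+\log n$. So every $k\le n$ with $\eps_k\ge C\psi$ is admissible, which proves (i).

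For (ii), use Theorem~\ref{thm:spectral} and add the condition $k\ge MmL_k$ to admissibility. This condition is monotone in $k$, and it holds when $k\ge Mm\log(en/m)$. The same argument applies. \qed

\section{Auxiliary Results}\label{sec:aux}

The following inequalities are standard. We include the proof because the coordinates of $\xi_i$ are not assumed independent.

\begin{lemma}\label{lem:conc}
Condition on the signals and assume \eqref{eq:noise}. Fix $z_1,\dots,z_n\in\R^d$, $u\in\R^n$ with $\|u\|\le1$, and $t>0$. Put $\xi_u=\sum_iu_i\xi_i$. For an absolute constant $C$, each of the following holds with probability at least $1-2e^{-t}$:
\begin{enumerate}
\item $|\sum_i\ip{\xi_i}{z_i}|\le(2t\sum_iz_i^\top\Sigma z_i)^{1/2}$;
\item $\xi_u^\top\Sigma\xi_u\le C\sigma^4(D+t)$;
\item $|\sum_{i\ne j}u_iu_j\ip{\xi_i}{\xi_j}|\le C\sigma^2(\sqrt{Dt}+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
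Part (i) is Chernoff's bound. The vector $\xi_u$ also satisfies the moment bound in \eqref{eq:noise}. So, for an independent standard Gaussian vector $\zeta$ and $0\le y\le1/(2\sigma^4)$,
\begin{equation}\label{eq:mgf}
\E e^{y\,\xi_u^\top\Sigma\xi_u/2}=\E e^{\sqrt y\ip{\Sigma^{1/2}\zeta}{\xi_u}}\le\E e^{y\,\zeta^\top\Sigma^2\zeta/2}=\det(I-y\Sigma^2)^{-1/2}\le e^{y\sigma^4D}.
\end{equation}
Markov's inequality gives (ii). The sum $Q$ in (iii) is the average of $4\ip{\xi_{u'}}{\xi_{u''}}$ over all subsets of $[n]$, where $u'$ and $u''$ are the restrictions of $u$ to the subset and to its complement. For each subset, the two vectors are independent. Jensen's inequality, \eqref{eq:noise} and \eqref{eq:mgf} give $\E e^{yQ}\le e^{16y^2\sigma^4D}$ for $|y|\le1/(6\sigma^2)$. Chernoff's bound now gives (iii).
\end{proof}

\end{document}
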